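\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Cr}[Th]{Corollary}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newcommand{\calf}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\ov}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1: }}
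\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Realizability and linearity of fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saturated fusion systems over discrete $p$-toral groups model the $p$-local
structure of compact Lie groups, $p$-compact groups, and certain infinite
torsion groups. Broto, Levi, and Oliver introduced several notions of
realizability for them. The weakest asks that the system be a union of fusion
systems of finite groups, with no relation required among those groups. The
strongest asks that it be the fusion system of a linear torsion group.

Our main result is that these notions coincide for every prime $p$, and that
the linear group can be found in a characteristic depending only on $p$. We
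also prove a counterpart for finite fusion systems, with a uniform bound on
the degree. The proofs use tameness, and depend on the classification of
finite simple groups.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. A \emph{discrete $p$-toral group} is a group with a normal
subgroup of $p$-power index isomorphic to $(\Z/p^\infty)^n$ for some $n\ge0$.
Broto, Levi, and Oliver \cite{BLO3} defined saturated fusion systems over
these groups. They attached one to each compact Lie group, to each
$p$-compact group, and to each \emph{linear torsion group}: a torsion
subgroup of $\GL_n(K)$, for a field $K$ of characteristic different from $p$.

Over a finite $p$-group, a fusion system is realizable if it comes from a
finite group, and is exotic otherwise. Over an infinite group there are
competing definitions, which were introduced and compared in
\cite{BLO4,BLO5}. A fusion system is \emph{LT-realizable} if it is that of a
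linear torsion group. It is \emph{sequentially realizable} if it is the union
of an increasing sequence of finite subsystems $\calf_i$, each realized by a
finite group $G_i$. Between these lie notions of realizability by locally
finite groups (see Definition \ref{d:real}).

It is shown in \cite{BLO4} that LT-realizable systems are sequentially
realizable, that fusion systems of compact Lie groups are LT-realizable, and
that large families of other systems are not even sequentially realizable.
Whether the weakest notion implies the strongest was left open, and to our
knowledge has remained so. The difficulty is that an inclusion
$\calf_i\le\calf_{i+1}$ need not come from a homomorphism $G_i\to G_{i+1}$.
For example, the $G_i$ may be groups of Lie type in pairwise distinct
characteristics.

We show that the implication holds, and that one field suffices for all
systems at once. Call a prime $r$ \emph{suitable} if $r=3$ when $p=2$, if
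$r=2$ when $p=3$, and if $r$ generates $(\Z/p^2)^\times$ when $p\ge5$.
Suitable primes exist by Dirichlet's theorem.

\begin{Th}\label{ThA}
Let $r$ be a suitable prime. For a saturated fusion system $\calf$ over a
discrete $p$-toral group, the following are equivalent:
\begin{enuma}
\item $\calf$ is sequentially realizable;
\item $\calf$ is weakly realized by a locally finite group;
\item $\calf$ is LT-realizable;
\item $\calf$ is realized by a subgroup of $\GL_n(\ov\F_r)$ for some $n$.
\end{enuma}
\end{Th}

In particular, the theorem applies to the saturated fusion system attached in
\cite{BLO5} to any locally finite group with artinian $p$-subgroups. It also
shows that a product of two LT-realizable systems is LT-realizable, even when
the given groups have different characteristics.

The theorem has a topological consequence. A saturated fusion system has a
unique classifying space \cite{LL}, and for a linear torsion group $G$ this
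space is $BG\pcom$ \cite[Theorem 8.10]{BLO3}. Since $\GL_n(\ov\F_r)$ is
countable and locally finite, we get an analogue of the locally finite
approximations of Lie groups constructed by Friedlander and Mislin \cite{FM}.

\begin{Cr}\label{CrB}
If a saturated fusion system $\calf$ is sequentially realizable, then there
is a chain of finite groups $H_1\le H_2\le\cdots$ whose union $G$ realizes
$\calf$, and $BG\pcom$ is the classifying space of $\calf$.
\end{Cr}

Our second theorem concerns finite fusion systems.

\begin{Th}\label{ThC}
Let $r$ be a suitable prime. For each $d$ there is $n=n(p,r,d)$ with the
following property. If a finite $p$-group $S$ has a faithful complex
representation of degree $d$, then every realizable fusion system over $S$
is realized by a finite subgroup of $\GL_n(\ov\F_r)$.
\end{Th}

A hypothesis of this kind is necessary, since a finite $p$-subgroup of
$\GL_n(\ov\F_r)$ has a faithful complex representation of degree $n$.

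Our starting point is the method by which Broto, M{\o}ller, Oliver, and Ruiz
\cite{BMOR} proved that a finite fusion system with realizable components is
realizable. Building on \cite{AOV}, they realize the components by
\emph{tame} groups, to which the rest of the system can then be attached. We
use this freedom to rebuild all of the $G_i$ from groups of Lie type over one
tower of finite fields. The tame groups are supplied by \cite{BMO}, and the
replacement is made by fibrewise completion, in the manner of \cite{BL}. This
is enough for Theorem \ref{ThC}.

The new groups still need not be nested. We therefore look for a linear
torsion subgroup of their ultraproduct, placing the large components in a
fixed algebraic group, as Larsen and Pink \cite{LP} do for finite linear
groups. The fusion is generated by automorphisms of two kinds. Those which
come from the normalizer of the torus are realized simultaneously, by a
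stable elements argument. The others have order prime to $p$ and fix the
connected center of their domain, and this makes them rigid enough to be
realized one at a time. Apart from the results we quote, no analysis of
individual Lie types is needed.

Section \ref{s:fus} contains background and the generation lemma. Components
are replaced in Section \ref{s:tame}, and Theorem \ref{ThC} is proved in
Section \ref{s:seq}. We study centralizers and the torus normalizer in
Section \ref{s:norm}, and prove Theorem \ref{ThA} in Section \ref{s:lin}.

\smallskip\noindent\textbf{Notation:}
Throughout, $r$ is a fixed suitable prime and $k=\ov\F_r$. Algebraic groups
are identified with their groups of $k$-points, and so are locally finite.
We write $c_g(x)={}^gx=gxg^{-1}$, and $\Hom_G(P,Q)$ for the set of maps
$c_g\colon P\to Q$ with $g\in G$. The identity component of an algebraic or
discrete $p$-toral group $H$ is $H^\circ$, and $H^\sigma$ is the group of
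fixed points of $\sigma$. For an integer or a torsion abelian group, the
subscripts $\ell$ and $\ell'$ denote the $\ell$-part and the part prime to
$\ell$.

\section{Fusion systems over discrete $p$-toral groups}\label{s:fus}

\subsection{Saturation and dense subgroups}
Our reference is \cite[\S\S1--3]{BLO3}. The \emph{order} of a discrete
$p$-toral group $P$ is the pair $|P|=(\operatorname{rk}P^\circ,|P/P^\circ|)$,
and orders are compared lexicographically. If $P<Q$, then $|P|<|Q|$ and
$P<N_Q(P)$. Fusion systems, and their fully normalized, fully centralized,
centric, and radical subgroups, are defined as in the finite case.

\begin{Defi}
A fusion system $\calf$ over a discrete $p$-toral group $S$ is
\emph{saturated} if the following hold.
\begin{enumerate}[\rm(I)]
\item If $P$ is fully normalized, then it is fully centralized,
$\Out_\calf(P)$ is finite, and $\Out_S(P)\in\Syl_p(\Out_\calf(P))$.
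\item If $\varphi\in\Hom_\calf(P,S)$ has fully centralized image, then it
extends in $\calf$ to the group of all $g\in N_S(P)$ with
$\varphi c_g\varphi^{-1}\in\Aut_S(\varphi(P))$.
\item A homomorphism to $S$ from an increasing union of subgroups $P_n$ lies
in $\calf$ if its restriction to each $P_n$ does.
\end{enumerate}
\end{Defi}

For the rest of the section, $\calf$ is saturated over $S$, and we set
\[ T=S^\circ,\qquad W=\Aut_\calf(T),\qquad R=C_S(T). \]
The group $W$ is finite by (I). The subgroup $R$ is its own only
$\calf$-conjugate, and is centric. Let $p^m$ be the exponent of $S/T$, and
for $P\le S$ set
\[ P^{[m]}=\langle x^{p^m}\mid x\in P\rangle\le T,\qquad
P^\bullet=P\cdot C_T\bigl(C_W(P^{[m]})\bigr)^\circ. \]

\begin{Prop}\label{p:BLO3}
\begin{enuma}
\item Each morphism of $\calf$ between subgroups of $T$ is the restriction of
an element of $W$.
\item Each element of $\Hom_\calf(P,S)$ has a unique extension in
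$\Hom_\calf(P^\bullet,S)$.
\item The centric radical subgroups $P$ satisfy $P=P^\bullet$, and form
finitely many conjugacy classes. Every morphism is a composite of
restrictions of $\calf$-automorphisms of fully normalized, centric, radical
subgroups.
\end{enuma}
\end{Prop}

\begin{proof}
See Lemma 2.4, Proposition 3.3, Corollary 3.5, and Theorem 3.6 in \cite{BLO3}.
\end{proof}

When $P=P^\bullet$, we call a finite subgroup $P_0\le P$ \emph{dense} in $P$
if $P_0^\bullet=P$. Every sufficiently large finite subgroup is dense: it is
enough that $P_0P^\circ=P$ and $C_W(P_0^{[m]})=C_W(P^{[m]})$. Since
$(-)^\bullet$ preserves inclusions, Proposition \ref{p:BLO3}(b) shows that
\begin{equation}\label{e:dense}
\parbox{0.8\textwidth}{if $P_0$ is dense in $P$ and $P_0\le Q\le P$, then
each element of $\Hom_\calf(Q,S)$ extends to $P$ in $\calf$, and is
determined by its restriction to $P_0$.}
\end{equation}

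\subsection{Generators}
Call $\varphi\in\Aut_\calf(P)$ \emph{special} if $P=P^\bullet$ is centric,
$\varphi$ has finite order prime to $p$, and $\varphi$ is the identity on
$Z(P)^\circ$. The next lemma is a variant of the Frattini argument used to
prove Alperin's fusion theorem.

\begin{Lem}\label{l:gen}
Let $\calf_0\le\calf$ be a fusion subsystem over $S$ which contains all
special automorphisms, and contains $\Aut_\calf(Q)$ whenever $R\le Q\le S$.
Then $\calf_0=\calf$.
\end{Lem}

\begin{proof}
Assume otherwise. By Proposition \ref{p:BLO3}(c), there is a fully
normalized, centric, radical subgroup $P$ of largest order such that
$\Aut_\calf(P)\not\subseteq\calf_0$, and every morphism defined on a group of
order larger than $|P|$ lies in $\calf_0$. By hypothesis, $R\not\le P$. Set
$U=Z(P)^\circ\le T$. Then $P<PR\le C_S(U)$, so $P_1=N_S(P)\cap C_S(U)$ is
strictly larger than $P$.

Let $K\nsg\Aut_\calf(P)$ be the kernel of the action on $U$. It contains
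$\Inn(P)$, and $K\cap\Aut_S(P)=\Aut_{P_1}(P)$ maps onto a Sylow $p$-subgroup
of the finite group $K/\Inn(P)$. So $K$ is generated by $\Aut_{P_1}(P)$ and
elements of order prime to $p$. The latter are special, and hence
$K\subseteq\calf_0$. By the Frattini argument, $\Aut_\calf(P)$ is generated
by $K$ and the normalizer of $\Aut_{P_1}(P)$. Elements of this normalizer
extend to $P_1$ by (II), so they too lie in $\calf_0$, a contradiction.
\end{proof}

\subsection{Realizability}
In a linear torsion group $G$, all $p$-subgroups are discrete $p$-toral and
the maximal ones are conjugate \cite[\S8]{BLO3}. If $S$ is one of the latter,
we say that $G$ \emph{realizes} the fusion system $\calf_S(G)$ with morphism
sets $\Hom_G(P,Q)$, and any system isomorphic to it.

\begin{Defi}\label{d:real}
The saturated fusion system $\calf$ over $S$ is
\begin{enuma}
\item \emph{LT-realizable} if it is realized by a linear torsion group;
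\item \emph{weakly realized} by a locally finite group $G\ge S$ if each
finite $p$-subgroup of $G$ is conjugate into $S$, and
$\Hom_\calf(P,S)=\Hom_G(P,S)$ for all finite $P\le S$;
\item \emph{sequentially realizable} if there are subsystems
$\calf_1\le\calf_2\le\cdots$ over finite subgroups $S_1\le S_2\le\cdots$,
each realized by a finite group, such that $S=\bigcup S_i$ and each morphism
of $\calf$ between finite subgroups lies in some $\calf_i$.
\end{enuma}
\end{Defi}

The following easy implication is included for completeness (compare
\cite{BLO4,BLO5}).

\begin{Lem}\label{l:easy}
If $\calf$ is weakly realized by a locally finite group $G$, then it is
sequentially realizable.
\end{Lem}

\begin{proof}
By countability, it suffices to show that a finite dense subgroup $P\le S$,
together with any set of morphisms between its subgroups, lies in a
realizable finite subsystem of $\calf$. Choose a finite group $P\le H\le G$
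which induces these morphisms, and $P\le D\in\Syl_p(H)$. Choose $g\in G$ with
${}^gD\le S$. By \eqref{e:dense}, $c_g|_P$ extends to some
$\chi\in\Aut_\calf(S)$. Then $\chi^{-1}c_g\colon D\to S$ is the identity on
$P$, and carries $\calf_D(H)$ to a subsystem of the required kind.
\end{proof}

\section{Tameness and replacement of components}\label{s:tame}

In this section, all groups and fusion systems are finite. A group $G$
\emph{tamely realizes} its fusion system if the natural homomorphism from
$\Out(G)$ to $\Out(BG\pcom)$, the group of homotopy classes of self
equivalences, is split surjective. This is the topological form of the
definition in \cite{AOV}; see the introduction to \cite{BMOR}.

\begin{Prop}\label{p:known}
Let $G$ be a finite group, $S\in\Syl_p(G)$, and $\calf=\calf_S(G)$.
\begin{enuma}
\item A finite group $H$ realizes $\calf$ if and only if
$BH\pcom\simeq BG\pcom$.
\item If $Z(\calf)=1$, then the space of self equivalences of $BG\pcom$ has
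contractible components.
\item If $S\nsg\calf$, then $N_G(S)/O_{p'}(N_G(S))$ tamely realizes $\calf$.
\item Assume $G$ is nonabelian simple. Then $Z(\calf)=1$. If $S$ is not
normal in $\calf$, and $H$ tamely realizes $\calf$ with $O_{p'}(H)=1$, then
$H^t$ tamely realizes $\calf^t$ for each $t\ge1$.
\end{enuma}
\end{Prop}

\begin{proof}
Point (a) is the Martino--Priddy conjecture, proved in \cite{O1,O2}. For (b),
see \cite[Theorem 8.1]{BLO2}, and for (c), see \cite[Proposition 1.6]{BMO}.
In (d), $Z(\calf)=1$ by \cite[Proposition 4.11]{BMOR}. If $S$ is not normal,
then $O^{p'}(\calf)$ is quasisimple by \cite[Theorem 4.5]{BMOR}. So $\calf$
is indecomposable, and \cite[Proposition 3.7(c)]{BMOR} applies.
\end{proof}

Let $\mathfrak L$ be the class of adjoint groups of Lie type ${}^d\mathbb
G(q)$, in the sense of \cite{GLS3}, where either $q=r^a$ and $a_{p'}$ divides
$p-1$, or $p=2$ and $q=5$.

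\begin{Thm}[{\cite[Theorem B and \S\S5--6]{BMO}}]\label{t:BMO}
Let $L$ be a finite simple group of Lie type in characteristic different from
$p$, with nonabelian Sylow $p$-subgroups. Then the fusion system of $L$ is
tamely realized by a member of $\mathfrak L$.
\end{Thm}

This statement includes the choice of field made in the proof in \cite{BMO}
(see also Tables 0.1--0.3 there). That field has order $q_0^a$ with
$a_{p'}\mid(p-1)$. The prime $q_0$ is required to generate $(\Z/p^2)^\times$
when $p$ is odd, and to be $\pm3$ modulo $8$ when $p=2$. In addition, one
takes $q_0=2$ for $F_4$, ${}^2F_4$, and ${}^3D_4$ when $p=3$, and $q_0=3$ for
$G_2$ when $p=2$. A suitable prime meets all of these conditions. When $p=2$,
the proof works with $q\equiv1\pmod4$, and $q=5$ supplies the one value of
$(q-1)_2$ not attained by a power of $9$.

\begin{Lem}\label{l:replace}
Let $Z\le K$ be normal subgroups of $G$, where $Z$ is a $p$-group central in
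$K$. Assume that the fusion system of $K/Z$ has trivial center, and is tamely
realized by a group $K'$ with $O_{p'}(K')=1$. Then the fusion system of $G$
is realized by a group having a normal series with factors $Z$, $K'$, and
$G/K$.
\end{Lem}

\begin{proof}
Set $\Gamma=G/K$, and let $Y\to B\Gamma$ be the fibrewise $p$-completion of
$B(G/Z)\to B\Gamma$. By Proposition \ref{p:known}(a,b), its fibre is
$(BK')\pcom$, and it is determined up to fibre homotopy equivalence by its
monodromy $\Gamma\to\Out((BK')\pcom)$. By tameness, the monodromy lifts to a
homomorphism $\Gamma\to\Out(K')$. Now $Z(K')=1$, since it is a $p$-group
central in the fusion system. So the lift defines an extension
$1\to K'\to H\to\Gamma\to1$, and the fibrewise completion of $BH$ is again
$Y$.

By the Serre spectral sequence, the maps $B(G/Z)\to Y\leftarrow BH$ induce
isomorphisms in cohomology with coefficients in any $\Gamma$-module of
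$p$-power order. The group $Z$ is such a module. So the class of the
extension $G$ in $H^2(G/Z;Z)$ determines a fibration $\widehat Y\to Y$ with
fibre $BZ$. Its pullbacks are $BG$ and $BG'$, for an extension
$1\to Z\to G'\to H\to1$. The groups $H^j(Z;\F_p)$ are also $\Gamma$-modules,
so $BG\to\widehat Y\leftarrow BG'$ are mod $p$ cohomology equivalences. Hence
$BG\pcom\simeq(BG')\pcom$, and Proposition \ref{p:known}(a) applies.
\end{proof}

Call a simple group \emph{bad} if it is of Lie type in characteristic
different from $p$, has order divisible by $p$, and is not isomorphic to a
composition factor of a member of $\mathfrak L$.

\begin{Prop}\label{p:good}
Each realizable fusion system is realized by a finite group $G$ with
$O_{p'}(G)=1$ which has no component $L$ such that $L/Z(L)$ is bad.
\end{Prop}

\begin{proof}
Choose a realizing group $G$ with as few bad composition factors as possible.
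We can assume $O_{p'}(G)=1$. Suppose $L$ is a component and $\ov L=L/Z(L)$ is
bad. Let $K$ be the product of the conjugates of $L$, and set $Z=Z(K)$. Then
$Z$ is a $p$-group, $K/Z\cong\ov L{}^t$ for some $t$, and the fusion system
of $K/Z$ has trivial center by Proposition \ref{p:known}(d).

This fusion system is tamely realized by a group $K'$ with $O_{p'}(K')=1$
and no bad composition factors. If the Sylow subgroup of $\ov L$ is normal in
its fusion system, in particular if it is abelian, this follows from
Proposition \ref{p:known}(c). Otherwise, let $H\in\mathfrak L$ be given by
Theorem \ref{t:BMO}. The map $\Out(H)\to\Out(BH\pcom)$ factors through
$\Out(H/O_{p'}(H))$, so $H/O_{p'}(H)$ is also a tame realization, and we take
its $t$-th power by Proposition \ref{p:known}(d). Lemma \ref{l:replace} now
contradicts the choice of $G$.
\end{proof}

\section{Sequences of realizing groups}\label{s:seq}

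Fix a nonprincipal ultrafilter on the positive integers. From now on,
statements involving an index $i$ are meant for \emph{almost all} $i$, that
is, for all $i$ in some member of the ultrafilter. The words \emph{bounded}
and \emph{constant} are used in the same sense. Thus a sequence with finitely
many values is constant, and an unbounded sequence of positive integers tends
to infinity. The ultraproduct of groups $H_i$ is written $H^*$, and $(h_i)$
denotes a sequence representing $h\in H^*$.

\subsection{Algebraic groups}
Let $\bL$ be a simply connected simple algebraic group over $k$. Let $\psi$
be its standard Frobenius map over $\F_r$, except in types $B_2$ and $F_4$
when $r=2$ and type $G_2$ when $r=3$, where $\psi$ is the special isogeny
whose square is that map. Let $\psi$ act coordinatewise on a direct power
$\bG$ of $\bL$, and let $\bA$ be the group of algebraic automorphisms of
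$\bG$. Then $\bA$ is a linear algebraic group with
$\bA^\circ=\{c_u\mid u\in\bG\}$. Among abstract automorphisms of $\bG$, the
map $\psi$ normalizes $\bA$. Its orbits on $\bG$ and on $\bA$ are finite.
Each map $\sigma=\alpha\psi^a$, with $\alpha\in\bA$ and $a\ge1$, is a
Steinberg endomorphism.

A \emph{Borel pair} consists of a Borel subgroup and a maximal torus in it.
We use the following standard facts.
\begin{enumerate}[({A}1)]
\item A finite $p$-group has finitely many conjugacy classes of homomorphisms
to $\bA$ \cite{Sl}. For each of them, the identity component of the fixed
subgroup in $\bG$ is reductive \cite[\S10]{Ri}.
\item If $\sigma$ is a Steinberg endomorphism of a connected group, then
$h\mapsto h\sigma(h)^{-1}$ is surjective \cite[Theorem 10.1]{St}.
\item Let $\bM\le\bG$ be connected, reductive, and stable under
$\sigma=\alpha\psi^a$, and let $\bM_{\rm sc}$ be the simply connected cover
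of $[\bM,\bM]$. Then $\bM_{\rm sc}^\sigma$ is transitive on the nonempty set
of $\sigma$-stable Borel pairs of $\bM$, and
$|\bM^\sigma|=|(Z(\bM)^\circ)^\sigma|\,|\bM_{\rm sc}^\sigma|$. The group
$\bM_{\rm sc}^\sigma$ is a product of universal groups of Lie type over
fields of order at least $r^{a/2}$, and so is perfect when $a$ is large. See
\cite[\S\S21--24]{MT}.
\end{enumerate}

\begin{Defi}\label{d:frame}
A \emph{frame} for a sequence of pairs of finite groups $E_i\nsg G_i$
consists of $\bG$, $\psi$, and $\bA$ as above, independent of $i$, together
with
\begin{enuma}
\item endomorphisms $\sigma_i=\alpha_i\psi^{a_i}$, where $\alpha_i\in\bA$,
and $a_i=bp^{\nu_i}$ with $b$ constant and $\nu_i$ unbounded;
\item homomorphisms $\iota_i\colon G_i\to\bA$ with kernel $C_{G_i}(E_i)$,
whose images commute with $\sigma_i$; and
\item $G_i$-equivariant epimorphisms $\pi_i\colon\bG^{\sigma_i}\to E_i$ such
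that $\iota_i\pi_i(u)=c_u$.
\end{enuma}
\end{Defi}

By (b) and (c), $\pi_i^{-1}(Z(E_i))$ lies in the finite group $Z(\bG)$. A
frame can be \emph{conjugated} by any elements $h_i\in\bA$: the triples
$(h_i\sigma_ih_i^{-1},\,c_{h_i}\iota_i,\,\pi_ih_i^{-1})$ again form a frame.

\subsection{Construction of frames}

\begin{Prop}\label{p:frames}
Let $\calf_i$ be realizable fusion systems over finite $p$-groups $S_i$, and
let $T_i\nsg S_i$ be abelian subgroups of bounded rank and bounded index.
Then there are finite groups $G_i$ with $S_i\in\Syl_p(G_i)$ and
$\calf_i=\calf_{S_i}(G_i)$, an integer $s\ge0$, and pairwise commuting normal
subgroups $E_i^1,\dots,E_i^s$ of $G_i$ with product $E_i$, such that
\begin{enuma}
\item $Z(E_i)$ is a $p$-group of bounded order;
\item $E_iC_i$ has bounded index in $G_i$, where $C_i=C_{T_i}(E_i)$;
\item $|G_i|_\ell$ is bounded for each prime $\ell\ne p,r$; and
\item for each $j$, the sequence $E_i^j\nsg G_i$ has a frame.
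\end{enuma}
\end{Prop}

\begin{proof}
Choose $G_i$ as in Proposition \ref{p:good}. We define the $E_i^j$ in Step 1,
bound the field automorphisms in Step 2, and make them algebraic in Step 3.

\step1 Elementary abelian sections of $S_i$ have bounded rank. Since
$O_{p'}(G_i)=1$, the simple quotient of each component has order divisible by
$p$. So the number of components is constant, and these quotients have
bounded $p$-rank. By the classification, each of them has bounded order, or
is of Lie type in characteristic different from $p$ and of bounded Lie rank.

Number the components, and call one \emph{large} if its order is unbounded.
The large components are permuted by $G_i$, and their partition into orbits
is constant. Let $E_i^1,\dots,E_i^s$ be the products over these orbits. Since
no component is bad, the universal cover of a large component $L$ has the
form
\[ \til L=\bL^{\rho},\qquad \rho=\gamma\psi^{n}, \]
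where $\bL$, the graph automorphism $\gamma$, and $n_{p'}$ are constant, and
$n=n_i$ is unbounded. (The exceptional Schur multipliers concern only
finitely many groups.) Point (a) follows. By the order formulas and the bound
on $n_{p'}$, the number $|E_i|_\ell$ is bounded for each $\ell\ne p,r$.

\step2 Let $A$ be the group of algebraic automorphisms of $\bL$ which commute
with $\rho$. By \cite[Theorems 2.5.1 and 2.5.4]{GLS3},
\[ \Aut(\til L)=(A\rtimes\langle\psi\rangle)/\langle\rho\rangle, \]
and $\Inn(\til L)$ has bounded index in $A$. We claim that the image of
$N_{G_i}(L)$ in $\Aut(\til L)/A\cong\Z/n$ has bounded order.

Since $n_{p'}$ and $|S_i:N_{T_i}(L)|$ are bounded, it suffices to bound the
order of the image of an element $x\in N_{T_i}(L)$. After passing to a
bounded power, $x$ acts on $\til L$ as an inner automorphism times $\psi^e$,
for some $e\ge1$. A Sylow $p$-subgroup of $\til L$ contains an element $y$
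with $n_p/|y|$ bounded: see \cite[Theorem 4.10.2]{GLS3} when $p$ is odd, and
use a root $\mathrm{SL}_2$ when $p=2$. Also, $x$ centralizes $T_i\cap L$,
which has bounded index in $S_i\cap L\in\Syl_p(L)$. So after replacing $y$ by
a bounded power of a conjugate, we can assume that $x$ fixes $y$.

Then $\psi^e(y)$ is conjugate to $y$. Fix a faithful representation of $\bL$
defined over $\F_r$, of degree $d$. The eigenvalues of $y$ are permuted by
$\lambda\mapsto\lambda^{r^{2e}}$, so $r^{2e\cdot d!}\equiv1\pmod{|y|}$. Hence
$|y|/e_p$ is bounded. So $n_p/e_p$ is bounded, which proves the claim.

It follows that $E_iC_{G_i}(E_i)$ has bounded index in $G_i$. The group
$C_{G_i}(E_i)$ acts on $O_p(G_i)$ and on the product of the components which
are not large. The kernel of this action is the $p$-group $Z(F^*(G_i))$.
Since $O_p(G_i)$ has a bounded number of generators, $|\Aut(O_p(G_i))|_{p'}$
is bounded. So $|C_{G_i}(E_i)|_{p'}$ is bounded, and $C_i$ has bounded index
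in $C_{G_i}(E_i)$. This proves (b), and (c) follows.

\step3 Let $m$ be the (constant) order of the image considered in Step 2, and
set $a_i=n/m$ and $f=\psi^{a_i}$. Thus $N_{G_i}(L)$ acts on $\til L$ through
$B=(A\rtimes\langle f\rangle)/\langle\gamma f^m\rangle$. We use restriction
of scalars. Define an algebraic automorphism $\eta$ of $\bL^m$ by
\[ \eta(x_0,\dots,x_{m-1})=(x_1,\dots,x_{m-1},\gamma^{-1}(x_0)), \]
and set $\sigma_i=\eta^{-1}f$. The map
$x\mapsto(x,f(x),\dots,f^{m-1}(x))$ identifies $\til L$ with
$(\bL^m)^{\sigma_i}$. For $\beta\in A$, let $\widehat\beta$ be the algebraic
automorphism $(f^h\beta f^{-h})_{0\le h<m}$ of $\bL^m$. Both $\widehat\beta$
and $\eta$ commute with $\sigma_i$, and they restrict to $\beta$ and $f$ on
$\til L$. Since $\eta\widehat\beta\eta^{-1}=\widehat{f\beta f^{-1}}$ and
$\widehat\gamma\eta^m=1$, this defines an action of $B$ on $\bL^m$.

Let $E_i^j$ be the product of the $t$ conjugates of $L$. A choice of coset
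representatives for $N_{G_i}(L)$ identifies its universal cover with
$\til L^t$, in such a way that $G_i$ acts through $B\wr\Sigma_t$. The action
of $B\wr\Sigma_t$ on $\bG=\bL^{mt}$, with $\sigma_i$ acting on each block of
$m$ coordinates, gives the frame.
\end{proof}

Let $\til\bG$ be the product of the groups $\bG$ in the $s$ frames, and let
$\til E_i\le\til\bG$ be the product of the groups $\bG^{\sigma_i}$. The maps
$\pi_i$ give an epimorphism
\begin{equation}\label{e:cover}
\til E_i\times C_i\longrightarrow E_iC_i,
\end{equation}
whose kernel has bounded order and lies in $Z(\til\bG)\times C_i$.

\begin{proof}[Proof of Theorem \ref{ThC}]
Assume the theorem fails for some $d$. For each $i$, choose a realizable
system $\calf_i$ over a finite $p$-group $S_i\le\GL_d(\mathbb C)$ which is
realized by no finite subgroup of $\GL_i(k)$. Since $S_i$ is monomial, it has
a normal abelian subgroup $T_i$ of rank at most $d$ and index at most $d!$.
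Apply Proposition \ref{p:frames}, and embed $C_i$ in $(k^\times)^d$. The
group $Z(\til\bG)\times(k^\times)^d$ has finitely many subgroups of each
order, so the kernel $D$ of \eqref{e:cover} is constant. Thus $E_iC_i$ embeds
in the fixed linear algebraic group $(\til\bG\times(k^\times)^d)/D$. By
inducing up, we get faithful representations of the $G_i$ of bounded degree,
a contradiction.
\end{proof}

\section{Centralizers and the normalizer of the torus}\label{s:norm}

We now begin to use the inclusions among the $\calf_i$. The following
hypotheses are in force throughout this section.

\begin{Hyp}\label{h:main}
Let $\calf$ be a sequentially realizable saturated fusion system over $S$,
with $\calf_i$ and $S_i$ as in Definition \ref{d:real}(c). Let $T$, $W$, and
$R$ be as in Section \ref{s:fus}, and set $T_i=T\cap S_i$. Choose $G_i$,
$E_i$, $C_i$, and $s$ frames as in Proposition \ref{p:frames}.
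\end{Hyp}

We regard $S$ as a subgroup of $G^*$ via constant sequences. Then $S^*=ST^*$.
Since $T$ has finitely many elements of each order, it is the torsion
subgroup of $T^*$.

\begin{Lem}\label{l:ultra}
For each $P\le S$, we have $\Hom_\calf(P,S)=\Hom_{G^*}(P,S)$.
\end{Lem}

\begin{proof}
If ${}^gP\le S$, then on each finite subgroup of $P$ the map $c_g$ agrees
with $c_{g_i}$ for almost all $i$. So $c_g|_P$ lies in $\calf$ by (III).
Conversely, given $\varphi\in\Hom_\calf(P,S)$ and $i$ large, let $n\le i$ be
largest such that $\varphi|_{P\cap S_n}$ lies in $\calf_i$, and choose
$g_i\in G_i$ inducing it. Then $\varphi=c_g|_P$.
\end{proof}

\begin{Lem}\label{l:cent}
Let $P=P^\bullet$ be centric, let $P_0$ be dense in $P$, and set
$Z_i=Z(P)\cap S_i$. Fix one of the frames, set
$\bM_i=C_\bG(\iota_i(P_0))^\circ$, and let $\mathcal B_i$ be the set of
$\sigma_i$-stable Borel pairs of $\bM_i$.
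\begin{enuma}
\item $Z_i$ is a Sylow $p$-subgroup of $C_{G_i}(P_0)$, and has a normal
complement.
\item $N_{G_i}(P_0)$ acts on $\mathcal B_i$, and has a normal $p'$-subgroup
$X_i\le\pi_i(\bM_i^{\sigma_i})$ which acts transitively. In particular,
$|\mathcal B_i|$ is prime to $p$.
\item Each $p$-element of $\bM_i^{\sigma_i}$ is central in $\bM_i$, and is
sent by $\pi_i$ into $Z_i$.
\item If $\bH$ is a maximal torus of $\bM_i$, then
$N_\bA(\iota_i(P_0))\cap N_\bA(\bH)$ has identity component
$\{c_u\mid u\in\bH\}$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} We first check that $T_i$ is $W$-invariant. Choose $n$ such that
$T_0=\{x\in T\mid x^{p^n}=1\}$ is dense in $T$. For $i$ large and each
$w\in W$, the restriction $w|_{T_0}$ lies in $\calf_i$. Since $T_0\nsg S_i$,
it extends in $\calf_i$ to $C_{S_i}(T_0)\ge T_i$. The extension agrees with
$w$ on $T_i$ by \eqref{e:dense}, so $w(T_i)\le T\cap S_i=T_i$.

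Set $U=Z(P)^\circ$, and take $i$ so large that $Z(P)=UZ_i$. Let
$D\in\Syl_p(C_{G_i}(P_0))$, and choose $h\in G_i$ with ${}^h(P_0D)\le S_i$.
Extend $c_h|_{P_0}$ to $\chi\in\Hom_\calf(P,S)$. By the uniqueness in
\eqref{e:dense}, and since $P$ is centric,
$C_S(\chi(P_0))=C_S(\chi(P))=\chi(Z(P))$. Also, $\chi(U)\le T$, so $\chi|_U$
is the restriction of an element of $W$. Hence
\[ |D|\le|\chi(Z(P))\cap S_i|\le|Z(P)/U|\cdot|\chi(U)\cap T_i|
=|Z(P)/U|\cdot|U\cap T_i|=|Z_i|. \]
Thus $Z_i$ is a Sylow subgroup. By \eqref{e:dense}, an element of
$C_{G_i}(P_0)$ which normalizes $Z_i$ centralizes it. Burnside's theorem now
gives the normal complement.

\smallskip\noindent\textbf{(b,c)} The group $\pi_i(\bM_i^{\sigma_i})$ lies in
$C_{G_i}(P_0)$ and is normal in $N_{G_i}(P_0)$. Having a normal
$p$-complement passes to subgroups and to central extensions. So by (a), the
perfect group $(\bM_i)_{\rm sc}^{\sigma_i}$ has one, and is therefore a
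$p'$-group. Its image $X_i$ in $G_i$ satisfies (b) by (A3). By the order
formula in (A3), $Z(\bM_i)$ contains a Sylow $p$-subgroup of
$\bM_i^{\sigma_i}$. The image of this subgroup is normal in $C_{G_i}(P_0)$,
and hence lies in $Z_i$.

\smallskip\noindent\textbf{(d)} The identity component in question is the
image of a connected subgroup $\bH'\le\bG$ containing $\bH$, and it
centralizes the finite group $\iota_i(P_0)$. For $x\in\iota_i(P_0)$, the
morphism $u\mapsto x(u)u^{-1}$ thus sends $\bH'$ into the finite group
$Z(\bG)$, so it is trivial. Hence $\bH'\le N_{\bM_i}(\bH)^\circ=\bH$.
\end{proof}

Since $T$ is central of finite index in $R$, the group $R$ has finitely many
elements of each order. So we can fix a finite characteristic subgroup $R_0$
which is dense in $R$. Then $R=R_0T$. Set
\[ \ov M_i=N_{G_i}(R_0)/O_{p'}(N_{G_i}(R_0)). \]
We identify $S_i$ with a Sylow $p$-subgroup of $\ov M_i$, so that
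$\calf_{S_i}(\ov M_i)\le\calf_i$.

\begin{Lem}\label{l:Mi}
There are subgroups $S_i\le M_i\le N_{G_i}(R_0)$ which map onto $\ov M_i$,
such that $|M_i:S_i|$ is bounded. They can be chosen so that, after
conjugating each frame, $\iota_i(M_i)$ lies in a constant closed subgroup
$\bK\le\bA$ whose identity component is a torus.
\end{Lem}

\begin{proof}
Apply Lemma \ref{l:cent} to $R_0\le R$, in each frame. By (A1), we can
conjugate so that $\iota_i|_{R_0}$, and hence $\bM=\bM_i$, is constant. Since
$|\mathcal B_i|$ is prime to $p$, the group $S_i$ fixes some pair in
$\mathcal B_i$. After conjugating by elements of $\bM$, we can assume that
this pair is constant. Let $\bH$ be its torus, and set
$\bK=N_\bA(\iota_i(R_0))\cap N_\bA(\bH)$. Then $\bK^\circ$ is a torus by
Lemma \ref{l:cent}(d).

Let $M_i'\ge S_i$ be the stabilizer in $N_{G_i}(R_0)$ of the chosen pairs in
all frames. The group $X_i$ for one frame acts trivially in the others, so
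the product of the $X_i$ is transitive on the product of the $\mathcal B_i$.
Hence $M_i'$ maps onto $\ov M_i$.

By Proposition \ref{p:frames}(b), the image of $T_i$ in $G_i/E_i$ has bounded
index, and hence so does its normal core $A_i$. Let $J_i\nsg M_i'$ consist of
the elements which centralize $Z(E_i)$, map into $A_i$, and map into
$\bK^\circ$ in each frame. It has bounded index. It is a central extension of
an abelian $r'$-group by a subgroup of the $p$-group $Z(E_i)$, and so is a
nilpotent $r'$-group.

Let $\Pi$ be the finite set consisting of $p$ and the prime divisors of
$|M_i':J_i|$. The Hall $\Pi'$-subgroup of $J_i$ is a normal Hall subgroup of
$M_i'$, and so has a complement $M_i$ containing $S_i$. It has trivial image
in $\ov M_i$, since $O_{p'}(\ov M_i)=1$. So $M_i$ maps onto $\ov M_i$.
Finally, $|M_i|_r$ is bounded since $J_i$ is an $r'$-group, and $|M_i|_\ell$
is bounded for $\ell\in\Pi\smallsetminus\{p,r\}$ by Proposition
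\ref{p:frames}(c).
\end{proof}

We can now realize the first kind of generator in Lemma \ref{l:gen}.

\begin{Prop}\label{p:N}
There is a subgroup $N\le M^*$ which contains $S$ with finite index, such
that $\Aut_N(Q)=\Aut_\calf(Q)$ whenever $R\le Q\le S$.
\end{Prop}

\begin{proof}
We work first in $\ov M{}^*$. By Lemma \ref{l:cent}(a),
$C_{\ov M_i}(R_0)=Z(R)\cap S_i$. So $R\cap S_i=R_0C_{\ov M_i}(R_0)$ is normal
in $\ov M_i$. The automorphisms induced on it extend to $R$ by
\eqref{e:dense}, and so they preserve $T_i$. Hence $T^*$, $T$, and $R=R_0T$
are normal in $\ov M{}^*$, and
\begin{equation}\label{e:CR0}
C_{\ov M{}^*}(R_0)=Z(R)T^*.
\end{equation}
Consider the extension
\begin{equation}\label{e:ext}
1\longrightarrow T^*/T\longrightarrow\ov M{}^*/T\longrightarrow\Omega
\longrightarrow1.
\end{equation}
Here $T^*/T$ is a $\Z_{(p)}$-module, $\Omega$ is finite by Lemma \ref{l:Mi},
and $S/T$ maps isomorphically onto a Sylow $p$-subgroup $\Omega_0$ of
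$\Omega$.

\step1 Fix $g\in\ov M{}^*$, and set $Q=S\cap g^{-1}S^*g\ge R$. We claim that
\begin{equation}\label{e:stable}
\text{${}^gQ$ is $T^*$-conjugate to a subgroup of $S$.}
\end{equation}
Write $Q=Q_0T$ with $R_0\le Q_0$ and $Q_0$ finite. Choose one index $i$ such
that $Q_0\le S_i$, ${}^{g_i}Q_0\le S_i$, and $c_{g_i}|_{R_0}=c_g|_{R_0}$.
Then $c_{g_i}|_{Q_0}$ lies in $\calf_i\le\calf$, and so extends in $\calf$ to
$Q_0^\bullet=Q$. By Lemma \ref{l:ultra}, the extension is induced by an
element of $N_{G^*}(R_0)$. Let $h\in\ov M{}^*$ be the image of that element.
Then ${}^hQ\le S$, and $h^{-1}g$ centralizes $R_0$. By \eqref{e:CR0}, $g=thz$
for some $t\in T^*$ and $z\in Z(R)\le Q$. So ${}^gQ={}^t({}^hQ)$, proving
\eqref{e:stable}.

\step2 The extension \eqref{e:ext} splits, since it splits over $\Omega_0$.
Fix a splitting. Then the lift $S/T$ of $\Omega_0$ defines a class in
$H^1(\Omega_0;T^*/T)$, and \eqref{e:stable} says precisely that this class is
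stable. By \cite[Theorem XII.10.1]{CE}, it is the restriction of a class on
$\Omega$. So $S/T$ lies in a complement. In other words, there is a subgroup
$\ov N\ge S$ with $\ov NT^*=\ov M{}^*$ and $\ov N\cap T^*=T$.

Let $R\le Q\le S$ and $\varphi\in\Aut_\calf(Q)$. Then $\varphi$ preserves
$T$, $R=C_Q(T)$, and $R_0$. So by Lemma \ref{l:ultra}, $\varphi=c_{tn}|_Q$
for some $t\in T^*$ and $n\in\ov N$. Now $n$ normalizes $QT^*$, and hence
normalizes $\ov N\cap QT^*=Q$. So $t$ also normalizes $Q$. Write $Q=Q_0T$
with $Q_0$ finite, and choose $i$ such that $c_t$ and $c_{t_i}$ agree on
$Q_0$. Both are trivial on $T$, so they agree on $Q$. Thus $\varphi$ is
induced by $t_in\in\ov N$.

\step3 The kernel $O$ of the epimorphism $M^*\to\ov M{}^*$ is a finite
$p'$-group. So the inverse image $N$ of $\ov N$ contains $S$ with finite
index. For $\varphi$ as above, there is $x\in N$ such that the homomorphisms
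$c_x,\varphi\colon Q\to OQ$ agree modulo $O$. By the Schur--Zassenhaus
theorem, they are conjugate by an element of $O$ on each finite subgroup of
$Q$. Since $O$ is finite, one element serves for all of them. Hence
$\varphi\in\Aut_N(Q)$. The opposite inclusion holds by Lemma \ref{l:ultra}.
\end{proof}

\section{Linearity of realizable fusion systems}\label{s:lin}

One more lemma is needed to handle the special automorphisms.

\begin{Lem}\label{l:pair}
Consider a frame in which $\alpha_i=\alpha$ is constant. Let $\bM\le\bG$ be a
connected reductive subgroup. Assume, for almost all $i$, that $\bM$ is
$\sigma_i$-stable and that its set $\mathcal B_i$ of $\sigma_i$-stable Borel
pairs has order prime to $p$. Then some Borel pair lies in $\mathcal B_i$ for
almost all $i$.
\end{Lem}

\begin{proof}
The conjugates of $\alpha$ by powers of $\psi$ generate a finite group. So
for some $d\ge1$, the subgroup $\langle\psi^d\rangle$ is central of finite
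index $e$ in $\langle\alpha,\psi\rangle$. It follows that
$\sigma_i^e=\psi^{ea_i}$. Let $I$ be a member of the ultrafilter on which the
hypotheses hold and $p^{\nu_i}$ is constant modulo $de$. Fix $i\in I$ with
$\nu_i$ minimal.

For $j\in I$, set $z_j=\sigma_i^{-1}\sigma_j=\psi^{a_j-a_i}$. This map
preserves $\bM$ and commutes with $\sigma_i$, so it permutes $\mathcal B_i$.
Also, $a_j-a_i=a_i(p^{\nu_j-\nu_i}-1)$ is divisible by $a_ie_{p'}$. Hence
$z_j^{e_p}$ is a power of $\sigma_i$, and acts trivially on $\mathcal B_i$.
The $z_j$ commute, so they generate a $p$-group of permutations of
$\mathcal B_i$. This group has a fixed point, which lies in $\mathcal B_j$
for every $j\in I$.
\end{proof}

\begin{Thm}\label{t:main}
Under Hypotheses \ref{h:main}, there is a subgroup $S\le G\le G^*$ which
embeds in $\GL_n(k)$ for some $n$, has $S$ as a maximal $p$-subgroup, and
satisfies $\calf_S(G)=\calf$.
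\end{Thm}

\begin{proof}
Let the frames be as in Lemma \ref{l:Mi}, and let $N$ be as in Proposition
\ref{p:N}. We normalize the frames in Step 1, and define $G$ and prove it
linear in Step 2. Special automorphisms are realized in Steps 3 and 4, and
the proof is completed in Step 5.

\step1 We claim that each frame can be conjugated so that
\begin{equation}\label{e:normal}
\text{$\alpha_i$ is constant, and $\iota_i(x_i)$ is constant for each
$x\in N$.}
\end{equation}
A finite group $B$ has finitely many conjugacy classes of homomorphisms to
$\bK$, since $\bK/\bK^\circ$ is finite and $H^1(B;\bK^\circ)$ is finite for
each action of $B$ on the torus $\bK^\circ$. Write $N$ as the union of finite
groups $N_1\le N_2\le\cdots$. For each $n$, the maps $x\mapsto\iota_i(x_i)$
on $N_n$ are thus almost all conjugate to one homomorphism
$\lambda_n\colon N_n\to\bK$. We can choose $\lambda_{n+1}$ to extend
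$\lambda_n$. For each $i$, take the largest $n\le i$ for which such a
conjugation exists, and perform it. Then $\iota_i(x_i)=\lambda(x)$ for each
$x\in N$ and almost all $i$, where $\lambda=\bigcup\lambda_n$.

Set $\bC=C_\bA(\lambda(N))$, and choose $n$ with $\bC=C_\bA(\lambda(N_n))$.
Conjugation by $\psi^{a_i}$ has constant restriction to $\lambda(N_n)$, since
$\psi$ has finite orbits. Since $\sigma_i=\alpha_i\psi^{a_i}$ centralizes
$\lambda(N_n)$, the $\alpha_i$ lie in one right coset of $\bC$. So almost all
of them lie in one coset $\bC^\circ\alpha$. Conjugation by $\sigma_i$ is a
Steinberg endomorphism of $\bC^\circ$. By (A2), there are therefore
$h_i\in\bC^\circ$ with $h_i\sigma_ih_i^{-1}=\alpha\psi^{a_i}$. Conjugating by
the $h_i$ does not change $\lambda$, and \eqref{e:normal} follows.

\step2 As before, let $A_i$ be the normal core of the image of $T_i$ in
$G_i/E_i$. Then $G^*/E^*$ has the abelian normal subgroup $A^*$, with finite
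quotient $\Gamma$. Set $V=A^*\otimes\mathbb Q$. The pushout of this extension
along $A^*\to V$ splits, since $H^2(\Gamma;V)=0$. So $G^*/E^*$ acts on $V$ by
affine maps, where linear parts are induced by conjugation and $a\in A^*$
acts as translation by $a\otimes1$. The torsion group $N$ acts through a
finite group, and so fixes a point $o\in V$. Define
\[ G=\bigl\{g\in G^*\bigm| g(o)=o,\text{ and $\iota_i(g_i)$ is constant in
each frame}\bigr\}. \]
This is a subgroup of $G^*$, and it contains $N$ by \eqref{e:normal}. Its
image in $G^*/E^*$ is a torsion group, since the elements of $A^*$ which fix
$o$ have finite order.

Let $H$ be the inverse image of $G$ under the homomorphism
$\til E^*\times C^*\to E^*C^*$ induced by \eqref{e:cover}, and let
$(u,c)\in H$. In each frame $\iota_i(c_i)=1$, so $u_i$ is constant modulo the
finite group $Z(\til\bG)$, and hence is constant. The image of $c$ in
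$G^*/E^*$ has finite order, and $C^*\cap E^*$ is finite. So $c$ is a torsion
element of $T^*$, and lies in $T$. Thus $H$ embeds in $\til\bG\times T$, and
is linear over $k$.

The group $G\cap E^*C^*$ is the quotient of $H$ by a finite normal subgroup.
It is therefore linear over $k$, as one sees by passing to the Zariski
closure of $H$. It has finite index in $G$, so $G$ embeds in some $\GL_n(k)$.

\step3 Let $\varphi\in\Aut_\calf(P)$ be special, and let $P_0$ be any
$\varphi$-invariant dense subgroup of $P$. In this step and the next, we show
that $\varphi|_{P_0}$ is induced by an element of $G$. Set
$Z_i=Z(P)\cap S_i$ and $q=|Z(P)/Z(P)^\circ|$.

Choose $g_i\in G_i$ inducing $\varphi$ on $P_0$. By Lemma \ref{l:cent}(a) and
the Frattini argument, we can assume that $g_i$ normalizes $Z_i$. Since
$\varphi$ has order prime to $p$, we can then replace $g_i$ by its $p'$-part.
By \eqref{e:dense}, $c_{g_i}$ agrees with $\varphi$ on $P_0Z_i$. Since
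$\varphi$ is special,
\begin{equation}\label{e:gi}
\text{$g_i$ has order prime to $p$, and centralizes $z^q$ for each $z\in Z_i$.}
\end{equation}

We claim that $g=(g_i)$ fixes $o$. Since $g$ normalizes $P_0$, it preserves
the fixed set $o+C_V(P_0)$ of $P_0$. By averaging over $P_0$, each element of
$C_V(P_0)$ is a rational multiple of the image of an element of
$C_{T^*}(P_0)$. This last group lies in $Z^*$, since $C_S(P_0)=Z(P)$. So by
\eqref{e:gi}, $g$ acts on $o+C_V(P_0)$ as a translation. But $|G_i/E_i|_{p'}$
is bounded, so $g$ has finite order modulo $E^*$. The translation is
therefore trivial, proving the claim.

\step4 Fix one frame, belonging to $E_i^j$. We will multiply $g_i$ by an
element of $C_{E_i^j}(P_0)$ so as to make $\iota_i(g_i)$ constant. This
changes neither $c_{g_i}|_{P_0}$, nor the image of $g_i$ in $G_i/E_i$, nor
its images in the other frames. So the corrections for the different frames
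can be found separately and applied together, and the result is an element of
$G$ inducing $\varphi|_{P_0}$.

Set $\bM=C_\bG(\lambda(P_0))^\circ$. By \eqref{e:normal} and Lemmas
\ref{l:cent}(b) and \ref{l:pair}, some Borel pair of $\bM$ is stable under
almost all $\sigma_i$. Let $\bH$ be its torus. After multiplying $g_i$ by an
element of the $p'$-group $X_i$ of Lemma \ref{l:cent}(b), we can assume that
$x_i=\iota_i(g_i)$ preserves this pair. The new $g_i$ still has order prime
to $p$. By \eqref{e:gi} and Lemma \ref{l:cent}(c),
\begin{equation}\label{e:gi2}
\text{$g_i$ centralizes $\pi_i(y)^q$ for each $p$-element
$y\in\bM^{\sigma_i}$.}
\end{equation}

By Lemma \ref{l:cent}(d), almost all $x_i$ lie in one coset of
$\{c_v\mid v\in\bH\}$. Let $x$ be one of them, so that $x_i=xc_{v_i}$ with
$v_i\in\bH$. Since $x$ has order prime to $p$,
\[ \bH=Y\times C_{\bH_p}(x),\qquad\text{where}\qquad
Y=[\bH_p,x]\times\bH_{p'}. \]
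For $y\in Y$, the element $xc_y$ is conjugate to $xc_{y'}$ for some
$y'\in\bH_{p'}$, and so has order prime to $p$. For $z\in C_{\bH_p}(x)$, the
$p$-element $c_z$ commutes with it. Since $x_i$ has order prime to $p$, we
can therefore take $v_i\in Y$. The subgroup $Y$ is $\sigma_i$-stable, because
$\sigma_i$ commutes with $x_i|_\bH=x|_\bH$.

For each $y\in Y$, the sequence $\sigma_i(y)=\alpha\psi^{a_i}(y)$ has
finitely many values, and so has a constant value $\sigma(y)$. This defines
an endomorphism $\sigma$ of $Y$. We claim that
\begin{equation}\label{e:lang}
\text{the endomorphism $y\mapsto\sigma(y)y^{-1}$ of $Y$ is surjective.}
\end{equation}
We have $Y_r=1$, and each other $Y_\ell$ is a finite product of copies of
$\Z/\ell^\infty$. So it suffices to show that the kernel on $Y_\ell$ is
finite. Each finite subset of the kernel lies in $Y_\ell^{\sigma_i}$ for
almost all $i$, so we need only bound $|Y_\ell^{\sigma_i}|$. For $\ell\ne p$,
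this is bounded by Proposition \ref{p:frames}(c). If $y\in Y_p^{\sigma_i}$,
then $[y^q,x]\in\ker(\pi_i)\le Z(\bG)$ by \eqref{e:gi2}. Since $x$ has no
nontrivial fixed points on $Y_p$, this leaves finitely many possibilities for
$y$, independently of $i$. This proves \eqref{e:lang}.

Set $w_i=\sigma_i(v_i)v_i^{-1}\in Y$. Since $\sigma_i$ commutes with
$xc_{v_i}$, we have
\[ c_{w_i}=(\sigma_ix\sigma_i^{-1})^{-1}x. \]
The right side has finitely many values and $Z(\bG)$ is finite, so $w_i=w$ is
constant. By \eqref{e:lang}, there is $v\in Y$ with $\sigma(v)v^{-1}=w$. Then
$u_i=v_i^{-1}v$ is fixed by $\sigma_i$ for almost all $i$. So $\pi_i(u_i)$ is
defined and lies in $C_{E_i^j}(P_0)$, and
$\iota_i(g_i\pi_i(u_i))=xc_v$ is constant, as required.

\step5 Since $G$ is linear, the subgroup $P_0$ in Step 3 can be chosen so
that $C_G(P_0)=C_G(P)$. Let $g\in G$ induce $\varphi|_{P_0}$. On any larger
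finite $\varphi$-invariant subgroup of $P$, the map $\varphi$ is induced by
some $g'\in G$, and then $g^{-1}g'\in C_G(P)$. Hence $g$ induces $\varphi$ on
all of $P$. So $\calf_S(G)$ contains every special automorphism. It is
contained in $\calf$ by Lemma \ref{l:ultra}, and $N\le G$. By Proposition
\ref{p:N} and Lemma \ref{l:gen}, we conclude that $\calf_S(G)=\calf$.

It remains to show that $S$ is a maximal $p$-subgroup. If not, then since
$p$-subgroups of $G$ are discrete $p$-toral, there is a $p$-subgroup $S'>S$
which normalizes $S$. Since $\Out_\calf(S)$ has order prime to $p$, some
$x\in S'\smallsetminus S$ centralizes $S$. Apply Lemma \ref{l:cent}(a) with
$P=S$. The retractions $C_{G_i}(P_0)\to Z_i$ define a retraction
$\theta\colon C_{G^*}(P_0)\to Z^*$, whose kernel has no elements of order
$p$. The element $\theta(x)$ has finite order, so it lies in $Z(S)$. Then
$x\theta(x)^{-1}$ is a $p$-element of $\ker(\theta)$. So $x=\theta(x)\in S$,
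a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
The implication (a)$\Rightarrow$(d) is Theorem \ref{t:main}, and
(d)$\Rightarrow$(c) holds since $\GL_n(k)$ is a torsion group and $r\ne p$.
Conjugacy of maximal $p$-subgroups in linear torsion groups gives
(c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is Lemma \ref{l:easy}.
\end{proof}

\begin{thebibliography}{BMOR}

\bibitem[AOV]{AOV} K. Andersen, B. Oliver, \& J. Ventura, Reduced, tame and
exotic fusion systems, Proc. London Math. Soc. 105 (2012).

\bibitem[BL]{BL} C. Broto \& R. Levi, On spaces of self-homotopy equivalences
of $p$-completed classifying spaces of finite groups and homotopy group
extensions, Topology 41 (2002).

\bibitem[BLO1]{BLO2} C. Broto, R. Levi, \& B. Oliver, The homotopy theory of
fusion systems, J. Amer. Math. Soc. 16 (2003).

\bibitem[BLO2]{BLO3} C. Broto, R. Levi, \& B. Oliver, Discrete models for the
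$p$-local homotopy theory of compact Lie groups and $p$-compact groups, Geom.
Topol. 11 (2007).

\bibitem[BLO3]{BLO4} C. Broto, R. Levi, \& B. Oliver, Realizability of fusion
systems by discrete groups, available on arXiv.

\bibitem[BLO4]{BLO5} C. Broto, R. Levi, \& B. Oliver, Realizability of fusion
systems by discrete groups: II, available on arXiv.

\bibitem[BMO]{BMO} C. Broto, J. M{\o}ller, \& B. Oliver, Automorphisms of
fusion systems of finite simple groups of Lie type, Mem. Amer. Math. Soc. 262
(2019); arXiv:1601.04566.

\bibitem[BMOR]{BMOR} C. Broto, J. M{\o}ller, B. Oliver, \& A. Ruiz,
Realizability and tameness of fusion systems, Proc. London Math. Soc. 127
(2023).

\bibitem[CE]{CE} H. Cartan \& S. Eilenberg, Homological algebra, Princeton
Univ. Press (1956).

\bibitem[FM]{FM} E. Friedlander \& G. Mislin, Locally finite approximation of
Lie groups I, Invent. Math. 83 (1986).

\bibitem[GLS]{GLS3} D. Gorenstein, R. Lyons, \& R. Solomon, The
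classification of the finite simple groups, Number 3, Amer. Math. Soc. (1998).

\bibitem[LP]{LP} M. Larsen \& R. Pink, Finite subgroups of algebraic groups,
J. Amer. Math. Soc. 24 (2011).

\bibitem[LL]{LL} R. Levi \& A. Libman, Existence and uniqueness of
classifying spaces for fusion systems over discrete $p$-toral groups, J.
London Math. Soc. 91 (2015).

\bibitem[MT]{MT} G. Malle \& D. Testerman, Linear algebraic groups and finite
groups of Lie type, Cambridge Univ. Press (2011).

\bibitem[O1]{O1} B. Oliver, Equivalences of classifying spaces completed at
odd primes, Math. Proc. Cambridge Philos. Soc. 137 (2004).

\bibitem[O2]{O2} B. Oliver, Equivalences of classifying spaces completed at
the prime two, Mem. Amer. Math. Soc. 180 (2006).

\bibitem[Ri]{Ri} R. Richardson, On orbits of algebraic groups and Lie groups,
Bull. Austral. Math. Soc. 25 (1982).

\bibitem[Sl]{Sl} P. Slodowy, Two notes on a finiteness problem in the
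representation theory of finite groups, in: Algebraic groups and Lie groups,
Cambridge Univ. Press (1997).

\bibitem[St]{St} R. Steinberg, Endomorphisms of linear algebraic groups, Mem.
Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
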